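\documentclass[reqno]{amsart}
\usepackage{mathtools,amssymb,amsthm,esint}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bW}{\mathbb{W}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Dl}{\nabla_{\!\lambda}}

\begin{document}

\title[Singular-degenerate parabolic systems]{A short proof of weighted solvability for singular-degenerate parabolic systems with the conormal boundary condition}
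\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bekmaganbetov and Dong proved that divergence form parabolic systems on the half-space, with leading coefficients equal to $x_d^\alpha$ times partially BMO matrices and $\alpha>-1$, are uniquely solvable in weighted mixed-norm Sobolev spaces under the conormal boundary condition. We give a short proof of their theorems in full generality, including singular lower-order terms. It consists of one gradient bound for homogeneous systems, one level set argument, and the Hahn--Banach theorem. It needs no mean oscillation estimates for solutions, no sharp functions, no localization in time, and no approximation of the data.
\end{abstract}
\maketitle

\section{Introduction}

Fix $d,n\in\mathbb N$, $\alpha\in(-1,\infty)$, and $T\in(-\infty,\infty]$, and put $\R^d_+=\{x\in\R^d: x_d>0\}$ and $\Omega_T=(-\infty,T)\times\R^d_+$. This paper concerns the system
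\begin{equation}\label{eq:sys}
\begin{gathered}
x_d^{\alpha}a_0(x_d)u_t-D_i(x_d^{\alpha}A^{ij}D_ju+x_d^{\alpha-1}B^iu)+x_d^{\alpha-1}\hat B^iD_iu+x_d^{\alpha-2}Cu+\lambda x_d^{\alpha}C_0u\\
=-D_i(x_d^{\alpha}F^i)+x_d^{\alpha-1}F_0+\sqrt\lambda\,x_d^{\alpha}f
\end{gathered}
\end{equation}
in $\Omega_T$, together with the conormal condition
\begin{equation}\label{eq:bc}
\lim_{x_d\to0^+}x_d^\alpha(A^{dj}D_ju+x_d^{-1}B^du-F^d)=0.
\end{equation}
The unknown and the data take values in $\R^n$, the coefficients are measurable $n\times n$ matrices, $\lambda\ge0$, and repeated indices are summed. The model case is the extension problem for the fractional Laplace and heat operators \cite{CS,ST}.

Suppose that $A^{ij}$ and $C_0$ are only measurable in $x_d$ and have small mean oscillation in the remaining variables, as in the work of Kim and Krylov \cite{KK}. Bekmaganbetov and Dong \cite[Theorems 2.2 and 2.3]{BD} showed that \eqref{eq:sys}--\eqref{eq:bc} is then uniquely solvable for large $\lambda$ in mixed-norm Sobolev spaces with Muckenhoupt weights. Our objective is a simpler proof of these two theorems, with the same hypotheses and the same dependence of the constants. They are stated together as Theorem \ref{thm:main}.

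We recall the related literature. Dong and Phan obtained $L_p(x_d^\alpha\,dx\,dt)$ estimates for $|\alpha|<1$ in \cite{DP21}. In \cite{DP23} they treated all $\alpha>-1$, with weights and mixed norms, for scalar equations. The paper \cite{BD} replaces the Moser iteration of \cite{DP23} by a bootstrap that works for systems, and then follows the sharp function method of Dong and Kim \cite{DK18}. As far as we know, it contains the only earlier proof of Theorem \ref{thm:main}. For Schauder estimates for such systems see \cite{DJ}, and for recent Sobolev estimates for other singular-degenerate problems see \cite{FP,KR}.

Our proof has three parts.

The first is existence by duality. By the representation theorem of J.-L. Lions \cite{Li} (see \cite[Theorem 2.1]{ACE} for reflexive spaces), an estimate for the adjoint system on test functions yields a solution. We use this in $L_2$, in $L_s$ for $s<2$, and in the weighted spaces. It replaces the half-order time derivatives of \cite[Section 3]{BD}, the method of continuity, and the three arguments by which \cite{BD} shows that a solution in one Lebesgue space lies in another. We never have to compare solutions obtained in different spaces.

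The second is a gradient bound for homogeneous systems whose coefficients depend only on $x_d$ (Proposition \ref{prop:lip}). We work with $A^{dj}D_ju$ as in \cite{DK11}, integrate the system from the boundary as in \cite{DP23}, and trade tangential derivatives for powers of $x_d$, which is the idea of \cite[Lemma 4.5]{BD}. Here the trade reduces to one differential inequality and Taylor's formula. It takes place in $L_1$, before any energy estimate, so solutions that are not known to be in $L_2$ need no separate treatment. The bound gains the factor $(1+r\sqrt\lambda)^{-1}$ on cylinders of radius $r$. This factor takes the place of the partition of unity in time.

The third is a level set argument (Proposition \ref{prop:level}) of the kind developed by Caffarelli and Peral \cite{CP}, Shen \cite{Sh05,Sh20}, and Auscher and Martell \cite{AM}. See \cite{Ng,SWW} for related weighted gradient estimates. It requires only the boundedness of the gradient, so the oscillation estimates and both Fefferman--Stein theorems of \cite{BD} drop out. We measure the level sets with an arbitrary function from the dual space, in the spirit of Lerner's duality inequality \cite{Le}, and so reach the mixed norms directly. As in \cite{DK18,BD}, the unweighted result for special coefficients comes first, but here one proposition serves both stages.

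Beyond textbook analysis, we quote only the weighted maximal theorem, the openness of the $A_p$ condition, and Muckenhoupt's form of Hardy's inequality. No result on partial differential equations is assumed.

Section \ref{sec:2} contains the notation and the theorem. The three parts of the proof occupy Sections \ref{sec:3}, \ref{sec:4}, and \ref{sec:5}. Lower-order terms are added in Section \ref{sec:6}, and Section \ref{sec:7} deals with solutions taking values in a Hilbert space.

\section{Notation and main result}\label{sec:2}

\subsection{Notation}
We write $z=(t,x)=(z',x_d)$, where $z'=(t,x')$, and use the metric
\[
\rho(z,z_0)=\max\big(|t-t_0|^{1/2},\,|x'-x_0'|,\,|x_d-x_{0d}|\big).
\]
For $x_{0d}\ge0$, let $Q_r(z_0)=\{z:\rho(z,z_0)<r,\ t<t_0\}$ and $Q_r^+(z_0)=Q_r(z_0)\cap\{x_d>0\}$. The symbol $\mu$ stands for $x_d^\alpha$ times Lebesgue measure in $z$, $x$, or $x_d$. With constants depending on $d$ and $\alpha$,
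\begin{equation}\label{eq:vol}
\mu(Q_r^+(z_0))\approx r^{d+2}(r+x_{0d})^\alpha .
\end{equation}
In particular, $\mu$ is doubling. We put $(g)_E=\fint_Eg\,d\mu$. Suprema of functions are essential suprema.

Coefficients are measured in operator norms. Thus $|A|$, $|B|$, and $|\hat B|$ are the norms of the maps $\xi\mapsto(A^{ij}\xi_j)_i$, $u\mapsto(B^iu)_i$, and $\xi\mapsto\hat B^i\xi_i$. We abbreviate
\[
\Dl u=(Du,\sqrt\lambda\,u),\qquad G=(F,f),\qquad \bA=\operatorname{diag}(A,C_0),
\]
and always assume that, for some $\kappa\in(0,1]$ and all $\xi\in(\R^n)^{d+1}$ and $\eta\in\R^n$,
\begin{equation}\label{eq:ell}
\bA\xi\cdot\xi\ge\kappa|\xi|^2,\qquad a_0\eta\cdot\eta\ge\kappa|\eta|^2,\qquad |\bA|,|a_0|\le\kappa^{-1},\qquad a_0=a_0^T.
\end{equation}
We call $\bA$ \emph{simple} if it depends only on $x_d$.

Let $p,q\in(1,\infty)$ and $w=w_0(t)w_1(x)$, where $w_0\in A_q(\R)$ and $w_1\in A_p(\R^d_+,\mu)$. Here $[w_1]_{A_p(\R^d_+,\mu)}$ is the supremum of $(w_1)_E\,(w_1^{1-p'})_E^{p-1}$ over the spatial sections $E$ of the cylinders $Q_r^+(z_0)$. The space $\bL=L_{q,p}(\Omega_T,w\,d\mu)$, of scalar or vector functions, has the norm
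\[
\|g\|_{\bL}=\bigg(\int_{-\infty}^T\Big(\int_{\R^d_+}|g|^pw_1\,d\mu\Big)^{q/p}w_0\,dt\bigg)^{1/q}.
\]
It is reflexive, and its dual under the pairing $\int g\cdot\phi\,d\mu$ is $\bL'=L_{q',p'}(\Omega_T,w_0^{1-q'}w_1^{1-p'}d\mu)$. Both spaces contain all bounded functions of bounded support. Let $\bW=\{u:u,Du\in\bL\}$. For a weight $w_3$ on $(0,\infty)$, put
\begin{gather*}
[w_3]_{X_p(\mu)}=\sup_{r>0}\Big(\int_0^ry^{-p}w_3\,d\mu\Big)^{1/p}\Big(\int_r^\infty y^{-\alpha p'}w_3^{1-p'}d\mu\Big)^{1/p'},\\
[w_3]_{Y_p(\mu)}=[w_3^{1-p'}]_{X_{p'}(\mu)}.
\end{gather*}

The space of test functions is $\cD_T=C_0^\infty((-\infty,T)\times\R^d;\R^n)$. Its elements need not vanish at $x_d=0$. With integrals over $\Omega_T$, set
\begin{align*}
\cE(u,\varphi)&=\int(-a_0u\cdot\varphi_t+\bA\Dl u\cdot\Dl\varphi)\,d\mu,\\
\cB(u,\varphi)&=\int(x_d^{-1}B^iu\cdot D_i\varphi+x_d^{-1}\hat B^iD_iu\cdot\varphi+x_d^{-2}Cu\cdot\varphi)\,d\mu.
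\end{align*}
A function $u\in\bW$ is a \emph{weak solution} of \eqref{eq:sys}--\eqref{eq:bc} if
\begin{equation}\label{eq:weak}
\cE(u,\varphi)+\cB(u,\varphi)=\int(G\cdot\Dl\varphi+x_d^{-1}F_0\cdot\varphi)\,d\mu\qquad\text{for all }\varphi\in\cD_T.
\end{equation}
The solution space $\mathcal H^1_{q,p}$ of \cite{BD} consists of those $u\in\bW$ for which $\int a_0u\cdot\varphi_t\,d\mu=\int\Gamma\cdot(D\varphi,\varphi)\,d\mu$ on $\cD_T$ with some $\Gamma\in\bL$.

\subsection{Main theorem}
Let $\gamma_0>0$ and $R_0\in(0,\infty]$.

\begin{assumption}[$\gamma_0,R_0$]\label{as}
For each $z_0\in\overline{\Omega_T}$ and each finite $r\in(0,R_0]$, there is a simple $\bar\bA=\operatorname{diag}(\bar A,\bar C_0)$ satisfying \eqref{eq:ell} such that the $\mu$-averages of $|A-\bar A|$ and $|C_0-\bar C_0|$ over $Q_r^+(z_0)$ are at most $\gamma_0$.
\end{assumption}

\begin{thm}[Bekmaganbetov--Dong]\label{thm:main}
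Let $\alpha\in(-1,\infty)$, $p,q\in(1,\infty)$, $\kappa\in(0,1]$, and $K\ge1$. There are positive constants $\gamma_0,\lambda_0,\varepsilon,M,N$, depending only on $P=(d,\alpha,p,q,\kappa,K)$, with the following property. Let $R_0,K_2,K_3\in(0,\infty]$ and $K_1\in[0,\infty)$, and suppose that:
\begin{enumerate}
\item[(a)] \eqref{eq:ell} and Assumption {\rm\ref{as}} $(\gamma_0,R_0)$ hold, $[w_0]_{A_q(\R)}\le K$, and $[w_1]_{A_p(\R^d_+,\mu)}\le K$;
\item[(b)] unless $K_2=K_3=\infty$, we have $w_1=w_2(x')w_3(x_d)$ with $[w_3]_{X_p(\mu)}\le K_2$ and $[w_3]_{Y_p(\mu)}\le K_3$;
\item[(c)] $|B|\le\max(\varepsilon K_2^{-1},K_1x_d)$, $|\hat B|\le\max(\varepsilon K_3^{-1},K_1x_d)$, and
\[
|C|\le\max\big(\varepsilon(K_2K_3)^{-1},\,K_1K_2^{-1}x_d,\,K_1K_3^{-1}x_d,\,K_1^2x_d^2\big);
\]
\item[(d)] $\lambda\ge\max(\lambda_0R_0^{-2},MK_1^2)$ and $F,f,F_0\in\bL$, with $F_0=0$ if $K_3=\infty$.
\end{enumerate}
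Then every weak solution $u\in\bW$ of \eqref{eq:sys}--\eqref{eq:bc} satisfies
\begin{equation}\label{eq:main}
\|Du\|_{\bL}+K_2^{-1}\|u/x_d\|_{\bL}+\sqrt\lambda\,\|u\|_{\bL}\le N\big(\|F\|_{\bL}+\|f\|_{\bL}+K_3\|F_0\|_{\bL}\big),
\end{equation}
where a term containing an infinite $K_2$ or $K_3$ is omitted. If $\lambda>0$, there is exactly one weak solution in $\bW$, and it belongs to $\mathcal H^1_{q,p}$.
\end{thm}

\begin{remark}
The case $K_2=K_3=\infty$ is \cite[Theorem 2.2\,(i)]{BD}. Taking only $K_2$, only $K_3$, or both to be finite gives Theorems 2.2\,(ii), 2.3\,(i), and 2.3\,(ii) there, since $[w_2w_3]_{A_p(\R^d_+,\mu)}\le[w_2]_{A_p(\R^{d-1})}[w_3]_{A_p(\R_+,\mu)}$. The conditions $\alpha>0$ and $\alpha>1$ in those statements serve only to make the weight classes nonempty. No constant depends on $n$ or $T$.
\end{remark}

\section{Duality and \texorpdfstring{$L_2$}{L2} solvability}\label{sec:3}

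In Sections \ref{sec:3}--\ref{sec:5} we assume that $\lambda>0$ and study the principal system
\begin{equation}\label{eq:prin}
\cE(u,\varphi)=\int G\cdot\Dl\varphi\,d\mu\qquad\text{for all }\varphi\in\cD_T.
\end{equation}
In this section $T=\infty$. A test function $\varphi$ solves the \emph{adjoint system} with data $\Gamma$ if
\begin{equation}\label{eq:adj}
\cE(\psi,\varphi)=\int\Gamma\cdot\Dl\psi\,d\mu\qquad\text{for all }\psi\in\cD_\infty.
\end{equation}
Since $a_0$ is symmetric and independent of $t$, this says that $\varphi(-t,x)$ solves \eqref{eq:prin} with coefficients $a_0$, $\bA^T(-t,x)$ and data $\Gamma(-t,x)$.

With the norm $\|\Dl u\|_{\bL}$, the space $\bW$ is isometric to a closed subspace of $\bL$. Hence it is reflexive, and by the Hahn--Banach theorem each $\ell\in\bW^*$ has the form
\begin{equation}\label{eq:rep}
\ell(u)=\int\Gamma\cdot\Dl u\,d\mu,\qquad\|\Gamma\|_{\bL'}=\|\ell\|.
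\end{equation}
The next lemma is Lions' theorem in our setting.

\begin{lem}\label{lem:dual}
Suppose that $\|\Dl\varphi\|_{\bL'}\le N_0\|\Gamma\|_{\bL'}$ whenever $\varphi\in\cD_\infty$ and $\Gamma\in\bL'$ satisfy \eqref{eq:adj}. Then for each $G\in\bL$, system \eqref{eq:prin} has a solution with $\|\Dl u\|_{\bL}\le N_0\|G\|_{\bL}$.
\end{lem}

\begin{proof}
For $\varphi\in\cD_\infty$, the functional $\ell_\varphi=\cE(\cdot,\varphi)$ belongs to $\bW^*$. By \eqref{eq:rep} and the hypothesis, $\|\Dl\varphi\|_{\bL'}\le N_0\|\ell_\varphi\|$. Thus $\ell_\varphi\mapsto\int G\cdot\Dl\varphi\,d\mu$ is a well-defined linear functional of norm at most $N_0\|G\|_{\bL}$ on a subspace of $\bW^*$. Extend it to $\bW^*$ with the same norm. By reflexivity the extension is evaluation at some $u\in\bW$, and this $u$ is the required solution.
\end{proof}

\begin{cor}\label{cor:L2}
For each $G\in L_2(\Omega_\infty,\mu)$, system \eqref{eq:prin} has a solution with $\|\Dl u\|_{L_2}\le\kappa^{-1}\|G\|_{L_2}$.
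\end{cor}

\begin{proof}
Take $\psi=\varphi$ in \eqref{eq:adj}. As $\int a_0\varphi\cdot\varphi_t\,d\mu=0$, we get $\kappa\|\Dl\varphi\|_{L_2}\le\|\Gamma\|_{L_2}$, and Lemma \ref{lem:dual} applies.
\end{proof}

\section{Homogeneous systems with simple coefficients}\label{sec:4}

In this section $\bA$ is simple. We call $h$ a \emph{null solution} in $Q_r^+(z_0)$ if $h,Dh\in L_1(Q_r^+(z_0),\mu)$ and $\cE(h,\varphi)=0$ for all $\varphi\in C_0^\infty(Q_r(z_0);\R^n)$. This includes the conormal condition when $x_{0d}<r$. We prove the following bound.

\begin{proposition}\label{prop:lip}
If $h$ is a null solution in $Q_r^+(z_0)$, then, with $N=N(d,\alpha,\kappa)$,
\[
\sup_{Q_{r/2}^+(z_0)}|\Dl h|\le\frac{N}{1+r\sqrt\lambda}\fint_{Q_r^+(z_0)}|\Dl h|\,d\mu.
\]
\end{proposition}

The statement is invariant under passing to $h(r^2t,rx)$, which changes $\lambda$ to $r^2\lambda$. To keep the constants independent of $\lambda$, we count multiplication by $\sqrt\lambda$ as a tangential derivative and write
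\[
\partial=(\partial_t,D_1,\dots,D_{d-1},\sqrt\lambda).
\]
A null solution $h$ is \emph{regular} if every $\partial^\beta h$ is a null solution in the same cylinder. For such $h$, put
\[
\cU=A^{dj}D_jh,\qquad \cU_k=(\partial^\beta\cU)_{|\beta|\le k},\qquad Z_k=(\partial^\beta\partial h,\ \partial^\beta\cU)_{|\beta|\le k}.
\]
Ellipticity gives $\kappa|D_dh|\le|\cU|+\kappa^{-1}|D_{x'}h|$, and the same holds for $\partial^\beta h$. Hence
\begin{equation}\label{eq:DZ}
|\Dl\partial^\beta h|\le N|Z_k|\qquad\text{for }|\beta|\le k.
\end{equation}
Constants in this section depend only on $d,\alpha,\kappa$, and the order $k$, unless stated otherwise.

\begin{lem}\label{lem:sob}
There is $m=m(d,\alpha)$ such that every regular null solution in $Q_1^+(z_0)$ satisfies
\[
\sup_{Q_{1/4}^+(z_0)}|Z_0|\le N\fint_{Q_1^+(z_0)}|Z_m|\,d\mu.
\]
\end{lem}

\begin{proof}
Write $y=x_d$ and $Q_r^+(z_0)=Q_r'\times I_r$. Let $l$ be the least integer greater than $1+\alpha$. It is enough to show that, for almost every $z'\in Q_1'$,
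\begin{equation}\label{eq:line}
\sup_{I_{1/4}}|Z_0(z',\cdot)|\le N\fint_{I_1}|Z_l(z',\cdot)|\,d\mu.
\end{equation}
Indeed, the embedding $W_1^{d+1}(Q_1')\subset L_\infty(Q_1')$, applied to the scalar products of $Z_l(\cdot,y)$ with unit vectors, then gives the lemma with $m=l+d+1$.

Integrating by parts in $z'$, we write the system as
\begin{equation}\label{eq:ode}
\int(\cU\cdot D_d\varphi+g\cdot\varphi)\,d\mu=0,\qquad g=a_0h_t-\sum_{i<d}A^{ij}D_{ij}h+\lambda C_0h.
\end{equation}
The same identity holds for $\partial^\beta\cU$ and $\partial^\beta g$, and $|\partial^\beta g|\le N|Z_{k+1}|$ for $|\beta|\le k$ by \eqref{eq:DZ}. By taking product test functions, we see that it holds on almost every vertical line. Fix such a line and let a prime denote $d/dy$. Then $|(y^\alpha\cU_k)'|\le Ny^\alpha|Z_{k+1}|$, while \eqref{eq:DZ} bounds the derivatives of the other entries of $Z_k$. So $Z_k$ is locally absolutely continuous in $I_1$, and
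\begin{equation}\label{eq:Zprime}
|Z_k'|\le N|Z_{k+1}|+|\alpha|\,y^{-1}|\cU_k|.
\end{equation}
If $x_{0d}\ge1/2$, then on $I_{1/4}$ we have $|Z_0'|\le N|Z_1|$ and $y^\alpha\approx\mu(I_1)$. In this case \eqref{eq:line} follows from the fundamental theorem of calculus.

Let $x_{0d}<1/2$, so that $I_{1/4}\subset(0,3/4)$ and $(0,1)\subset I_1\subset(0,3/2)$. For $0<y<1$, define
\[
\phi_k(y)=\int_0^1|Z_k(\theta y)|\,\theta^\alpha d\theta=y^{-1-\alpha}\int_0^y|Z_k|\,d\mu,\qquad\psi_k=|Z_k|+\phi_k.
\]
The test functions in \eqref{eq:ode} need not vanish at $y=0$, so $y^\alpha\partial^\beta\cU(y)=\int_0^y\partial^\beta g\,d\mu$. Therefore $(\theta y)^\alpha|\cU_k(\theta y)|\le Ny^{1+\alpha}\phi_{k+1}(y)$ for $0<\theta\le1$, and \eqref{eq:Zprime} gives
\[
\theta^{1+\alpha}|Z_k'(\theta y)|\le N\theta^\alpha|Z_{k+1}(\theta y)|+N\phi_{k+1}(y).
\]
Setting $\theta=1$ bounds $|Z_k'|$, and integrating in $\theta$ bounds $|\phi_k'|$. Together,
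\begin{equation}\label{eq:key}
|\psi_k'|\le N\psi_{k+1}\qquad\text{on }(0,1),\quad k\ge0.
\end{equation}
We integrate \eqref{eq:key} successively for $k=0,\dots,l-1$, as in Taylor's formula. Since $\psi_k\le\psi_l$ for these $k$, we get
\[
\psi_0(y)\le N\psi_l(b)+N\int_y^b(\eta-y)^{l-1}\psi_l(\eta)\,d\eta,\qquad0<y<3/4<b<1.
\]
Averaging in $b$ and using $l-1>\alpha$, we obtain
\[
|Z_0(y)|\le N\int_0^1\eta^{l-1}\psi_l(\eta)\,d\eta\le N\Big(1+\int_0^1\eta^{l-2-\alpha}d\eta\Big)\int_0^1|Z_l|\,d\mu\le N\int_0^1|Z_l|\,d\mu.
\]
This proves \eqref{eq:line}.
\end{proof}

The second ingredient is the usual Caccioppoli inequality.

\begin{lem}\label{lem:cacc}
If $h$ is a regular null solution in $Q_2^+(z_0)$, then for every $k\ge0$,
\[
\|Z_k\|_{L_2(Q_1^+(z_0),\mu)}\le N\|\Dl h\|_{L_2(Q_2^+(z_0),\mu)}.
\]
\end{lem}

\begin{proof}
We omit $z_0$. Let $1\le r<R<2$, and allow $N$ to depend on $R-r$. Lemma \ref{lem:sob}, rescaled to small cylinders, and \eqref{eq:DZ} show that every $\partial^\beta h$ is Lipschitz in $Q_R^+$. By approximation and bounded convergence,
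\[
\int_{Q_R^+}(a_0h_t\cdot\varphi+\bA\Dl h\cdot\Dl\varphi)\,d\mu=0
\]
for all Lipschitz $\varphi$ vanishing near the lateral boundary of $Q_R$.

Take a smooth $\zeta$ with $0\le\zeta\le1$ that equals $1$ on $Q_r$ and vanishes near the bottom and the lateral boundary of $Q_R$. Let $\|\cdot\|$ be the norm of $L_2(Q_R^+,\mu)$. For $\varphi=\zeta^2h$, the boundary term at $t=t_0$ is nonnegative, and Young's inequality yields
\begin{equation}\label{eq:cacc}
\|\zeta\Dl h\|^2\le N\int_{Q_R^+}(|D\zeta|^2+\zeta|\zeta_t|)|h|^2\,d\mu.
\end{equation}
With $h_t$ and $\zeta^2$ in place of $h$ and $\zeta$, this gives $\|\zeta^2\Dl h_t\|\le N\|\zeta h_t\|$. Now the choice $\varphi=\zeta^2h_t$ gives
\[
\kappa\|\zeta h_t\|^2\le N\|\Dl h\|\big(\|\zeta^2\Dl h_t\|+\|\zeta h_t\|\big)\le N\|\Dl h\|\,\|\zeta h_t\|.
\]
From this and \eqref{eq:cacc},
\[
\|\partial h\|_{L_2(Q_r^+,\mu)}\le N\|\Dl h\|,\qquad\|\Dl h\|_{L_2(Q_r^+,\mu)}\le N\|h\|.
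\]
The lemma follows by applying these two bounds alternately to the functions $\partial^\beta h$ on $2k+2$ nested cylinders.
\end{proof}

\begin{proof}[Proof of Proposition {\rm\ref{prop:lip}}]
Mollify $h$ in $z'$, using only earlier times. As the coefficients do not depend on $z'$, this produces regular null solutions in any smaller cylinder $Q_{r'}^+(z_0)$. They converge to $h$, together with their gradients, in $L_1(\mu)$. By passing to the limit, letting $r'\to r$, and scaling, we may therefore assume that $r=1$ and that $h$ is regular in $Q_R^+(z_0)$ for some $R>1$. Then $H=|\Dl h|$ is bounded on $Q=Q_1^+(z_0)$ by Lemma \ref{lem:sob}.

For $z\in Q$, let $\delta(z)=(1-\rho(z,z_0))/2$. The cylinder $Q_z=Q_{\delta(z)}^+(z)$ lies in $Q$, and $\delta\ge\delta(z)/2$ on it. Rescale $Q_z$ to radius $2$, apply Lemma \ref{lem:sob} to $h$ and $\sqrt\lambda\,h$, and then use Lemma \ref{lem:cacc} with $k=m+1$. At every Lebesgue point $z$ of $H$ we get
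\begin{equation}\label{eq:L2sup}
\big(1+\delta(z)\sqrt\lambda\big)^2H(z)^2\le N(H^2)_{Q_z}.
\end{equation}
It remains to lower the exponent, which we do by a standard device. Let $\nu=d+2+\max(\alpha,0)$ and $S=\sup_Q\delta^\nu H<\infty$. Then $H\le N\delta(z)^{-\nu}S$ on $Q_z$, and $(H)_{Q_z}\le N\delta(z)^{-\nu}(H)_Q$ by \eqref{eq:vol}. So \eqref{eq:L2sup} implies
\[
(1+\delta\sqrt\lambda)^2(\delta^\nu H)^2\le NS\,(H)_Q\qquad\text{a.e. in }Q.
\]
In particular, $S\le N(H)_Q$. We insert this on the right and note that $\delta\ge1/4$ on $Q_{1/2}^+(z_0)$.
\end{proof}

\section{Systems with partially BMO coefficients}\label{sec:5}

In this section we prove Theorem \ref{thm:main} for the principal system.

\begin{thm}\label{thm:prin}
There are $\gamma_0,\lambda_0>0$ and $N_1\ge1$, depending only on $P$, such that if condition {\rm(a)} of Theorem {\rm\ref{thm:main}} holds, $\lambda>0$, and $\lambda\ge\lambda_0R_0^{-2}$, then for each $G\in\bL$ system \eqref{eq:prin} has a unique solution $u\in\bW$. It satisfies $\|\Dl u\|_{\bL}\le N_1\|G\|_{\bL}$.
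\end{thm}

Let $\cC_r(z)=\{\tilde z\in\Omega_T:\rho(\tilde z,z)<r\}$ be the balls of $\Omega_T$. For $\sigma\ge1$, let $\cM_\sigma g(z)$ be the supremum of $(|g|^\sigma)_{\cC}^{1/\sigma}$ over all balls $\cC$ containing $z$, and put $\cM=\cM_1$. We quote two standard facts.

\begin{thm}\label{thm:max}
{\rm(i)} \cite[Corollary 2.6]{DK18} If $[w_0]_{A_q(\R)}\le K$ and $[w_1]_{A_p(\R^d_+,\mu)}\le K$, then $\|\cM g\|_{\bL}\le N\|g\|_{\bL}$ with $N=N(d,\alpha,p,q,K)$.

{\rm(ii)} \cite{HPR} On a doubling metric measure space, $[v]_{A_p}\le K$ implies $[v]_{A_{p/\sigma}}\le N$, where $\sigma\in(1,p)$ and $N$ depend only on $p$, $K$, and the doubling constant.
\end{thm}

We apply (ii) to $w_0$, $w_1$, and their dual weights, and then (i) with the exponents divided by $\sigma$. This gives $\sigma=\sigma(P)\in(1,2)$ such that
\begin{equation}\label{eq:Ms}
\cM_\sigma\text{ is bounded on $\bL$ and on $\bL'$, with norms at most }N(P).
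\end{equation}

For $s\in(1,2]$, we denote by $(E_s)$ the following statement: for all simple coefficients, all $\lambda>0$, and all $G\in L_s(\Omega_\infty,\mu)$, system \eqref{eq:prin} has a solution $v$ in $\Omega_\infty$ with
\[
\|\Dl v\|_{L_s(\Omega_\infty,\mu)}\le N(d,\alpha,\kappa,s)\|G\|_{L_s(\Omega_\infty,\mu)}.
\]
Corollary \ref{cor:L2} gives $(E_2)$. The next proposition turns such an existence statement into an a priori estimate.

\begin{proposition}\label{prop:level}
Suppose that $(E_s)$ holds. Let $\sigma>s$ and $\tau>1$, and suppose that $\cM_\sigma$ on $\bL$ and $\cM_\tau$ on $\bL'$ have norms at most $K_0$. There are $\gamma_0,\lambda_0,N>0$, depending only on $d,\alpha,\kappa,s,\sigma,\tau,K_0$, such that under Assumption {\rm\ref{as}} $(\gamma_0,R_0)$ and for positive $\lambda\ge\lambda_0R_0^{-2}$, every solution $u\in\bW$ of \eqref{eq:prin} with $G\in\bL$ satisfies $\|\Dl u\|_{\bL}\le N\|G\|_{\bL}$.
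\end{proposition}

\begin{proof}
The numbers $\gamma_0$, $\lambda_0$, and $\delta\in(0,1)$ will be chosen at the end, and the constants $N$ and $N_0$ do not depend on them. Put
\[
U=|\Dl u|,\qquad R=\sqrt{\lambda_0/\lambda}\le R_0,\qquad g=\cM_\sigma G+\big(\gamma_0^{1/s-1/\sigma}+\lambda_0^{-1/2}\big)\cM_\sigma U.
\]
Since $g\in\bL$, both $G$ and $U$ are in $L_\sigma(\mu)$ on bounded sets.

\emph{Step 1.} We claim that for $z\in\Omega_T$ and $r\le R/4$,
\begin{equation}\label{eq:local}
\fint_{\cC_r(z)}\Big(U-\frac{N_0}{1+r\sqrt\lambda}\,(U)_{\cC_{4r}(z)}\Big)_+d\mu\le N_0\,g(z).
\end{equation}
Let $z_1=(\min(t+r^2,T),x)$ and $Q=Q_{4r}^+(z_1)$. Then $\cC_r(z)\subset Q_{2r}^+(z_1)\subset Q\subset\cC_{4r}(z)$, and these sets have comparable measures. Take $\bar\bA$ from Assumption \ref{as} for $Q$. Let $v$ be the solution given by $(E_s)$ for the coefficients $a_0,\bar\bA$ and the data
\[
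\tilde G=\big(G+(\bar\bA-\bA)\Dl u\big)\chi_Q,
\]
and let $V=|\Dl v|$. By $(E_s)$, H\"older's inequality, and the bound $|\bA-\bar\bA|\le2\kappa^{-1}$,
\[
(V)_Q\le N(|\tilde G|^s)_Q^{1/s}\le N(|G|^\sigma)_Q^{1/\sigma}+N\gamma_0^{1/s-1/\sigma}(U^\sigma)_Q^{1/\sigma}\le Ng(z).
\]
The difference $u-v$ is a null solution for $\bar\bA$ in $Q$. By Proposition \ref{prop:lip},
\[
U\le V+\frac{N}{1+r\sqrt\lambda}\big((U)_Q+(V)_Q\big)\qquad\text{a.e. in }\cC_r(z),
\]
and \eqref{eq:local} follows.

\emph{Step 2.} Let $\Lambda=4N_0+1$. For $\theta>0$, consider the open set $O=\{\cM U>\theta\}$ and its subset
\[
E=O\cap\{U>\Lambda\theta,\ g\le\delta\theta\}.
\]
Assign to each $z\in E$ the radius $\min(R/20,\operatorname{dist}_\rho(z,\Omega_T\setminus O))$. Vitali's lemma selects countably many points $z_j\in E$, with radii $r_j$, such that the balls $\cC_j=\cC_{r_j}(z_j)\subset O$ are disjoint and the dilated balls $5\cC_j$ cover $E$. For each $j$,
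\[
\frac{(U)_{20\cC_j}}{1+5r_j\sqrt\lambda}\le4\theta.
\]
Indeed, if $r_j<R/20$, then $20\cC_j$ contains a point outside $O$, so $(U)_{20\cC_j}\le\theta$. If $r_j=R/20$, the left side is at most $4\lambda_0^{-1/2}\cM U(z_j)\le4g(z_j)\le4\theta$. Hence the integrand in \eqref{eq:local} for the ball $5\cC_j$ exceeds $\theta$ on $E$, and
\[
\mu(E\cap5\cC_j)\le N_0\delta\,\mu(5\cC_j).
\]
Let $0\le\phi\in\bL'$. By H\"older's inequality and doubling,
\[
\int_E\phi\,d\mu\le N\delta^{1/\tau'}\sum_j\mu(\cC_j)\,(\phi^\tau)_{5\cC_j}^{1/\tau}\le N\delta^{1/\tau'}\int_O\cM_\tau\phi\,d\mu.
\]
Since $U\le\cM U$ almost everywhere, this shows that
\[
\int_{\{U>\Lambda\theta\}}\phi\,d\mu\le\int_{\{g>\delta\theta\}}\phi\,d\mu+N\delta^{1/\tau'}\int_{\{\cM U>\theta\}}\cM_\tau\phi\,d\mu.
\]
Integration over $\theta\in(0,\infty)$ gives
\[
\Lambda^{-1}\int U\phi\,d\mu\le\delta^{-1}\int g\phi\,d\mu+N\delta^{1/\tau'}\int\cM U\,\cM_\tau\phi\,d\mu.
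\]
Taking the supremum over $\|\phi\|_{\bL'}\le1$, we arrive at
\[
\|U\|_{\bL}\le N\delta^{-1}\|G\|_{\bL}+N\Big(\delta^{1/\tau'}+\delta^{-1}\big(\gamma_0^{1/s-1/\sigma}+\lambda_0^{-1/2}\big)\Big)\|U\|_{\bL}.
\]
Choose first $\delta$, and then $\gamma_0$ and $\lambda_0$, so that the last coefficient is at most $1/2$. As $\|U\|_{\bL}<\infty$, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{thm:prin}}]
We first show that $(E_s)$ holds for every $s\in(1,2)$. Simple coefficients satisfy Assumption \ref{as} $(\gamma_0,\infty)$ for every $\gamma_0$. Apply Proposition \ref{prop:level} in $L_{s'}(\Omega_\infty,\mu)$, using $(E_2)$ and the exponents $\sigma=(2+s')/2$ and $\tau=(1+s)/2$. After time reversal, it gives the $L_{s'}$ estimate for the adjoint system for all $\lambda>0$. Lemma \ref{lem:dual} then yields $(E_s)$.

Now apply Proposition \ref{prop:level} in $\bL$, with $\sigma=\tau$ from \eqref{eq:Ms} and $s=(1+\sigma)/2$. This gives the estimate in the theorem, and hence uniqueness.

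It suffices to prove existence for $T=\infty$. Indeed, if $T<\infty$, extend $G$ by zero and $\bA$ evenly across $t=T$. When a cylinder $Q_r^+(t_0,x_0)$ crosses $t=T$, its lower part and the mirror image of its upper part both lie in $Q_r^+(T,x_0)$. So the extension satisfies Assumption \ref{as} $(2\gamma_0,R_0)$, and a solution in $\Omega_\infty$ restricts to one in $\Omega_T$.

For $T=\infty$, the matrix $\bA^T(-t,x)$ satisfies the same assumptions as $\bA$. The weights $w_0^{1-q'}(-t)$ and $w_1^{1-p'}$ have $A_{q'}$ and $A_{p'}$ constants at most $K^{q'-1}$ and $K^{p'-1}$. After we decrease $\gamma_0$ and increase $\lambda_0$, the estimate just proved therefore holds for the adjoint system in $\bL'$. Lemma \ref{lem:dual} gives a solution.
\end{proof}

\section{Systems with singular lower-order terms}\label{sec:6}

As in \cite{BD}, the lower-order terms are controlled by Hardy's inequality. By applying it to the test function as well as to the solution, we treat all cases of Theorem \ref{thm:main} at once. Muckenhoupt's theorem \cite[Theorem 2]{Mu} states that, in the norm of $L_p((0,\infty),w_3\,d\mu)$,
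\begin{equation}\label{eq:muck}
\Big\|y^{-1}\int_y^\infty g(\eta)\,d\eta\Big\|\le2[w_3]_{X_p(\mu)}\|g\|.
\end{equation}

\begin{lem}\label{lem:hardy}
Assume condition {\rm(b)} of Theorem {\rm\ref{thm:main}}. If $K_2<\infty$, then $\|u/x_d\|_{\bL}\le2K_2\|Du\|_{\bL}$ for $u\in\bW$. If $K_3<\infty$, then $\|\varphi/x_d\|_{\bL'}\le2K_3\|D\varphi\|_{\bL'}$ for $\varphi\in\cD_T$.
\end{lem}

\begin{proof}
Let $K_2<\infty$ and $\omega=y^\alpha w_3$. Then $\int_r^\infty\omega^{1-p'}dy<\infty$ for all $r>0$, and so $\int_1^\infty\omega\,dy=\infty$ by H\"older's inequality. For almost every $z'$, both $u(z',\cdot)$ and $D_du(z',\cdot)$ belong to $L_p(\omega\,dy)$. The first property of $\omega$ shows that $D_du(z',\cdot)$ is integrable at infinity. The second shows that the resulting limit $u(z',\infty)$ is zero. Thus $u=-\int_{x_d}^\infty D_du\,dy$, and it remains to apply \eqref{eq:muck} and take the norm in $z'$. The second assertion is the first one for the dual exponents and weights.
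\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{thm:main}}]
Take $\gamma_0,\lambda_0,N_1$ from Theorem \ref{thm:prin}, and let $\varepsilon=1/(30N_1)$ and $M=\varepsilon^{-2}$. Suppose first that $\lambda>0$.

Let $\mathbb H$ be the dual of $\cD_T$ with respect to $\|\Dl\varphi\|_{\bL'}$. As in \eqref{eq:rep}, each $\ell\in\mathbb H$ has the form $\int\Gamma\cdot\Dl\varphi\,d\mu$ with $\|\Gamma\|_{\bL}=\|\ell\|_{\mathbb H}$. By Theorem \ref{thm:prin}, the equation $\cE(u,\cdot)=\ell$ has a unique solution $u=\mathcal S\ell\in\bW$, and the linear map $\mathcal S:\mathbb H\to\bW$ has norm at most $N_1$.

Put $m_j=\max(\sqrt\lambda,(K_jx_d)^{-1})$ for $j=2,3$. Since $K_1\le\varepsilon\sqrt\lambda$, condition (c) gives
\[
x_d^{-1}|B|\le\varepsilon m_2,\qquad x_d^{-1}|\hat B|\le\varepsilon m_3,\qquad x_d^{-2}|C|\le\varepsilon m_2m_3.
\]
By Lemma \ref{lem:hardy}, $\|m_2u\|_{\bL}\le3\|\Dl u\|_{\bL}$ and $\|m_3\varphi\|_{\bL'}\le3\|\Dl\varphi\|_{\bL'}$. Let $\ell(\varphi)$ be the right side of \eqref{eq:weak}. H\"older's inequality and Lemma \ref{lem:hardy} now show that all integrals in \eqref{eq:weak} converge, and that
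\[
\|\cB(u,\cdot)\|_{\mathbb H}\le15\varepsilon\|\Dl u\|_{\bL},\qquad\|\ell\|_{\mathbb H}\le\|G\|_{\bL}+2K_3\|F_0\|_{\bL}.
\]
The weak solutions are exactly the fixed points of the map $u\mapsto\mathcal S(\ell-\cB(u,\cdot))$, which is a contraction of $\bW$ with constant $1/2$. So there is exactly one, and it satisfies $\|\Dl u\|_{\bL}\le2N_1\|\ell\|_{\mathbb H}$. Together with Lemma \ref{lem:hardy}, this gives \eqref{eq:main}. As $u$ solves \eqref{eq:prin} with some data in $\bL$, it belongs to $\mathcal H^1_{q,p}$.

If $\lambda=0$, then (d) forces $R_0=\infty$ and $K_1=0$. For every $\eta>0$, the function $u$ solves the system with $\eta$ in place of $\lambda$ and $\sqrt\eta\,C_0u$ in place of $f$. We apply \eqref{eq:main} to that system and let $\eta\to0$.
\end{proof}

\begin{remark}
The elliptic result \cite[Theorem 2.5]{BD} follows in the usual way. For $\lambda>0$, take $a_0=I$, $q=p$, $w_0=1$, and $T=\infty$. Apply \eqref{eq:main} to $u(x)\zeta(t/k)$ with a nonzero $\zeta\in C_0^\infty(\R)$, divide by $k^{1/p}$, and let $k\to\infty$. This gives the elliptic estimate. Existence and the case $\lambda=0$ then follow from Lemma \ref{lem:dual} and the preceding proof, with the time variable omitted.
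\end{remark}

\section{Solutions with values in a Hilbert space}\label{sec:7}

The proof also gives the extension in \cite[Section 7]{BD}, where $\R^n$ is replaced by a Hilbert space $\mathsf H$. As there, the coefficients are assumed to be strongly measurable in the strong operator topology if $\mathsf H$ is separable, and in the operator norm otherwise. Their norms and adjoints are then measurable.

Besides the inner product, we used two properties of the target space. The space $\bL$ is reflexive with dual $\bL'$, and weakly differentiable functions are absolutely continuous on almost every line. Both hold for Bochner spaces with values in a real Hilbert space; see \cite[Chapters 1 and 2]{HNVW}. A complex Hilbert space is treated as a real one with the inner product $\operatorname{Re}\langle\cdot,\cdot\rangle_{\mathsf H}$. Testing with $\varphi$ and $i\varphi$ recovers the complex form of \eqref{eq:weak}.

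\end{document}
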